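\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\st}{\omega_{\rm st}}

\begin{document}

\title[Failure of Hard Lefschetz for rational threefolds.]
{Failure of Hard Lefschetz for symplectic deformations of rational threefolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a K\"ahler form on the blow-up of $\bF_2\times\bP^1$ along three rational
curves can be deformed to an integral symplectic form without the Hard Lefschetz
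property. More generally, in every birational class of dimension at least three there is a
projective manifold on which this property is lost along a symplectic deformation.
We also prove that it can fail for a reduced space of a Hamiltonian circle action, even if
all the fixed points below the level of reduction are isolated. Karshon's question, in which
all the fixed points are isolated, remains open.
\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic manifold $(X,\omega)$ of real dimension $2n$ has the
\textit{Hard Lefschetz property} if the maps
\begin{equation}\label{HL}
\cup\,[\omega]^{n-i}:H^{i}(X,\bR)\longrightarrow H^{2n-i}(X,\bR),\qquad 0\leq i\leq n,
\end{equation}
are isomorphisms. K\"ahler manifolds have this property, while many symplectic manifolds do
not, even among the simply connected ones \cite{McDuff1}, \cite{Gompf}. Its behaviour under
small symplectic blow-ups was studied by Cavalcanti \cite{Cavalcanti}.

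It is harder to tell whether the property survives a deformation of the symplectic form.
By a theorem of Mathieu \cite{Mathieu}, it holds exactly when every cohomology class has a
symplectically harmonic representative. Khesin and McDuff asked whether the dimensions of the
harmonic cohomology groups can vary in a family (see \cite{Yan}). They can vary on nilmanifolds
\cite{IRTU}, and Cho \cite{Cho} found a simply connected example in which the family starts
from a K\"ahler form. Cho's manifold, which is the closest antecedent of ours, is a
sphere bundle over a K3 surface. The fact that $b^+>1$ for the base is essential to it, as it
is to Lin's examples of Duistermaat--Heckman functions that are not log-concave \cite{Lin}.

Such constructions are not available for rational threefolds. These may well carry non-K\"ahler
symplectic forms \cite{Tolman}, \cite{LP}, but we know of no earlier example in which (\ref{HL})
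fails. The rational case has a particular interest because of the following question of
Karshon \cite{JHKLM}, for which we refer also to \cite{CK1}, \cite{CK2}:
\textit{does a closed Hamiltonian $S^1$-manifold with isolated fixed points have the Hard
Lefschetz property?} Indeed, the reduced spaces of such a manifold are obtained from a weighted
projective space by a sequence of flips, blow-ups and blow-downs. It is then tempting to carry the
Hodge--Riemann relations from one level to the next, starting from the minimum.

\textit{Our purpose is to prove that rationality gives no protection: the Hard Lefschetz
property can be lost along a symplectic deformation in every birational class of dimension at
least three.}

The basic example is described in \S 4. Let $C$ be the negative section of the Hirzebruch
surface $\bF_2$, and set
\begin{equation}\label{example}
X:=Bl_{C\times\{z_1,z_2,z_3\}}(\bF_2\times\bP^1).
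\end{equation}
This is a rational threefold with $b_2=6$, whose cohomology is generated by algebraic cycles. In
Theorem \ref{rational} we join a K\"ahler form on $X$ to an integral symplectic form $\omega$, and
we write down a non-zero class $u\in H^2(X)$ such that $u\cup[\omega]=0$. So the
question of Khesin and McDuff has a positive answer on a rational threefold.

In \S 5 we turn to an arbitrary projective manifold of dimension at least three. We prove
that the same phenomenon occurs after finitely many blow-ups with smooth centres (Theorem
\ref{birational}).

Circle actions are considered in \S 6. We construct a closed Hamiltonian $S^1$-manifold of
dimension eight \textit{whose fixed points are isolated, apart from the maximum, and which has a
smooth reduced space without the Hard Lefschetz property} (Theorem \ref{circle}). Thus the
level-by-level argument mentioned above cannot work if it uses only what lies below the given
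level. We stress that \textit{we do not answer Karshon's question itself}: our maximum is not a
point, and the failure takes place in a reduced space. We also show that Lin's log-concavity
theorem for four-dimensional reduced spaces with $b^+=1$ \cite{Lin} does not extend to rational
threefolds (Corollary \ref{DH}).

All these results have a common source. Suppose that we blow up $N$ fibres of the ruled surface
$C\times\bP^1$, each with size $\epsilon$, and let $b$ be the area of $\bP^1$. Since $C^2=-2$, the
self-intersection formula for the strict transform $D$ of the ruled surface gives
\begin{equation}\label{idea}
[\omega]\cdot D^2=2(N\epsilon-b)-N ,
\end{equation}
when $C$ has area one. For a K\"ahler form one has $N\epsilon<b$, so (\ref{idea}) is negative, in
agreement with the Hodge Index Theorem. However, in \S 3 we show that the tubular neighbourhoods of
any number of fibres can be symplectically stacked over a region of area about $2\epsilon$. Hence
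$b$ can be decreased until (\ref{idea}) changes sign. The stacking is a form of symplectic folding
\cite{LM}, \cite{Schlenk}. The idea of trading area in a surface for room in a cotangent bundle
appears in an embedding of Polterovich used by Guth \cite{Guth}, where the base is a torus. On a
sphere one has also to deal with the zeros of closed one-forms, and this accounts for the factor two.

\medskip

\section{Notations and Basic Facts}

\subsection{}
Cohomology has real coefficients, and we use the same letter for a divisor and for its class.
Pull-backs by projections and by blow-downs are usually omitted. Two symplectic forms on a manifold
are \textit{deformation equivalent} if they are joined by a smooth path of symplectic forms.

We normalize $d^c$ so that $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Thus the disc
$\{|z|\leq r\}$ has area $r^2$ with respect to $dd^c|z|^2$. We set $S^1=\bR/\bZ$. The moment map $\mu$
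of a circle action with generator $\zeta$ satisfies $\iota_\zeta\omega=-d\mu$.

For a class $\alpha\in H^2(X)$ on a compact complex manifold of dimension $n$, put
$$Q_\alpha(u,v):=u\cdot v\cdot\alpha^{n-2},\qquad u,v\in H^2(X).$$

\begin{lemma}\label{crossing}
Let $X$ be a connected compact K\"ahler manifold and let $\alpha_t$, $0\leq t\leq1$, be a continuous
path in $H^{1,1}(X,\bR)$. Assume that $\alpha_0$ is a K\"ahler class and that $Q_{\alpha_1}$ is
positive definite on a plane of $H^{1,1}(X,\bR)$. Then there are $t\in(0,1)$ and $u\neq0$ in $H^2(X)$
such that $u\cup\alpha_t^{n-2}=0$.
\end{lemma}

\begin{proof}
Fix a scalar product on $H^{1,1}(X,\bR)$ and consider the second largest eigenvalue of
$Q_{\alpha_t}$ on this space. It is negative for $t=0$, by the Hodge Index Theorem, and it is positive
for $t=1$. So it vanishes for some $t$. A corresponding eigenvector $u$ is
$Q_{\alpha_t}$-orthogonal to $H^{1,1}$, and also to $H^{2,0}\oplus H^{0,2}$ for reasons of type. We
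conclude by Poincar\'e duality.
\end{proof}

\subsection{}\label{surface}
Let $C\subset\bP^2$ be the conic $s_0^2+s_1^2+s_2^2=0$, and let $L\subset C\times\bC^3$ be the
tautological line bundle, which has degree $-2$. We identify $C$ with the zero section. We denote by
$|s|$ the Euclidean norm on $L$ and put $L_\rho:=\{|s|<\rho\}$. The group $SO(3)$ acts transitively on
$C$ and simply transitively on every other level of $|s|$. If $\sigma$ is the invariant area form of
total area one on $C$, then $dd^c\log|s|^2=2\sigma$ on $L\setminus C$. We endow $L$ with the K\"ahler form
$$\omega_L:=\sigma+dd^c|s|^2 .$$

Adding the section at infinity $H$, we get the surface $Y:=L\cup H\cong\bF_2$, with
$$H^2=2,\qquad C^2=-2,\qquad H\cdot C=0 .$$
Given $\rho>0$ and $h>\rho^2+\frac12$, choose a smooth function $g$ on $\bR$ with $g''>0$, such that
$g'(u)=e^u$ for $u\leq\log\rho^2$ and $g'(u)=h-\frac12-e^{-u}$ for $u\gg0$. Setting $u=\log|s|^2$, the form
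$$\sigma+dd^cg(u)=(1+2g'(u))\,\sigma+g''(u)\,du\wedge d^cu$$
is equal to $2h\sigma+dd^c|s|^{-2}$ near $H$. So it extends to a K\"ahler form $\omega_Y$ on $Y$, and
\begin{equation}\label{omegaY}
\omega_Y=\omega_L\ \text{ on }L_\rho,\qquad [\omega_Y]=hH-\tfrac12C .
\end{equation}

This form is invariant under $SO(3)$ and under the rotations of the fibres. Combining the two, we get a
holomorphic Hamiltonian circle action on $Y$ with four fixed points. Two of them, $y_0$ and $y_1$, lie on $C$. Their
weights, tangent and normal to $C$, are
\begin{equation}\label{weights}
(1,1)\ \text{ at }y_0,\qquad (-1,3)\ \text{ at }y_1 .
\end{equation}
We normalize the moment map $\mu_Y$ by $\mu_Y(y_0)=0$. Then $\mu_Y\geq0$ and $\mu_Y(y_1)=1$.

\subsection{}
We are going to need a second, well known, description of $(L,\omega_L)$. Identify $C$ with the unit
sphere $S^2\subset\bR^3$. We write the points of $T^*S^2$ as $(x,p)$ and the Liouville form as $p\,dx$.

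\begin{lemma}\label{cotangent}
$(L,\omega_L)$ is symplectomorphic to $(T^*S^2,\,d(p\,dx)+\sigma)$.
\end{lemma}

\begin{proof}
We use the symplectic cross-section theorem \cite[Theorem 26.7]{GS} in the following form. Let $P$
be a Hamiltonian $SO(3)$-manifold whose equivariant moment map $J:P\to\bR^3$ never vanishes. Then
$\Sigma:=J^{-1}(\bR_{>0}e_3)$ is a symplectic submanifold, $P=SO(3)\times_{SO(2)}\Sigma$, and the
form of $P$ is determined by the Hamiltonian $SO(2)$-manifold $(\Sigma,|J|)$.

Let $J_0$ be the moment map of $(S^2,\sigma)$. The vector $J_0(x)$ is parallel to $x$ and has constant
length $j_0>0$. The moment map of $L$ is $(1+2|s|^2)J_0$. Indeed, off $C$ we have
$\omega_L=d((1+2|s|^2)\vartheta)$, where $\vartheta=\frac12d^c\log|s|^2$ is an invariant primitive of
$\sigma$. The moment map of $T^*S^2$ is $J_0(x)\pm x\times p$, whose length is $(j_0^2+|p|^2)^{1/2}$.

In both cases $|J|$ is proper with image $[j_0,\infty)$. Its lowest level is a sphere and each of the other
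levels is a free orbit. Hence in both cases $\Sigma$ is a surface with a circle action and a proper moment map
onto $[j_0,\infty)$, whose lowest level is a point and whose other levels are free orbits. By the equivariant
Darboux theorem and action-angle coordinates, such a surface is a standard plane. So the two
cross-sections are isomorphic.
\end{proof}

\subsection{}
Fix $d\geq1$. On $L\times\bC^d$ we consider the function $\varrho:=|s|^2+|z|^2$ and the
\textit{standard form}
$$\st:=\omega_L+dd^c|z|^2=\sigma+dd^c\varrho .$$
We call $\{\varrho\leq r^2\}$ the \textit{tube of radius $r$} around $C\times\{0\}$. Tubes around the curves
$C\times\{z\}$ are defined by translation. Let $W$ be the blow-up of $L\times\bC^d$ along $C\times\{0\}$, and let $E$ be the
exceptional divisor.

\begin{lemma}\label{blowup}
If $0<\epsilon<r^2$, there is a smooth closed $(1,1)$-form $\tau$ on $W$, supported over the tube of
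radius $r$, such that $\st+\tau$ is K\"ahler. Furthermore, $\tau+\epsilon[E]$ is the differential of a
current supported over the same tube.
\end{lemma}

\begin{proof}
Put $u:=\log\varrho$. Since $\varrho$ is a sum of squared moduli of holomorphic functions generating the ideal of
$C\times\{0\}$, the form $dd^cu$ extends to a smooth semipositive form $\theta$ on $W$. This form is positive on the fibres
of $E\to C$, and $dd^cu=\theta+[E]$ as currents. Choose $g$ with $g''>0$, such that $g'(u)=\epsilon+e^u$ for
$u\ll0$ and $g(u)=e^u$ for $u\geq\log r^2$. This is possible because $\epsilon<r^2$. Define $\tau$ by
$$\tau+\epsilon[E]=dd^c(g(u)-e^u).$$
Near $E$ we have $\st+\tau=\st+\epsilon\theta$, which is smooth and positive. Off $E$ we have
$$\st+\tau=\sigma+g'(u)\,\theta+g''(u)\,du\wedge d^cu .$$
The three forms on the right are semipositive. They have no common null vector, because
$\st=\sigma+e^u(\theta+du\wedge d^cu)$. So $\st+\tau$ is positive everywhere.
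\end{proof}

\subsection{}\label{cutoff}
We will make repeated use of the following remark. Let $K_1,\dots,K_N$ be compact subsets of a
symplectic manifold, and let $\phi_1^t,\dots,\phi_N^t$, $0\leq t\leq1$, be Hamiltonian isotopies.
Assume that the sets $\bigcup_t\phi_j^t(K_j)$ are pairwise disjoint and contained in an open set $U$. Then
\textit{there is a Hamiltonian isotopy with compact support in $U$ that coincides with $\phi_j^t$ near $K_j$, for
every $j$.} It suffices to multiply the Hamiltonians by cut-off functions with disjoint supports, equal to
one near these sets, and to add them.

\subsection{}\label{families}
Finally, we recall how a path of symplectic forms gives rise to a circle action \cite{McDuff2}. Let
$Z\to X$ be a principal circle bundle over a closed manifold and let $I$ be an interval. The invariant
symplectic forms on $Z\times I$ with moment map $t$ are the forms
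\begin{equation}\label{suspension}
\nu_t+dt\wedge\vartheta_t,\qquad \dot\nu_t=d\vartheta_t ,
\end{equation}
where the $\nu_t$ are symplectic forms on $X$ and the $\vartheta_t$ are connection forms. The reduced
space at level $t$ is $(X,\nu_t)$.

Any smooth path $\nu_t$ of symplectic forms, such that $[\dot\nu_t]$ is the curvature class of $Z$,
occurs in this way, because a smooth family of exact forms has a smooth family of primitives. The admissible
connections form an affine space for each $t$. Hence a choice of $\vartheta_t$ which is already given near one
end of $I$ can be kept on a smaller neighbourhood of that end. The symplectic cut \cite{Lerman} at an interior level $T$
replaces the part $\{t\geq T\}$ by a fixed component isomorphic to $(X,\nu_T)$.

\medskip

\section{Stacking the tubes}

In this section we prove the flexibility statement on which the paper rests. The graphs of two exact
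one-forms on $S^2$ always meet, but we can arrange that different pairs of graphs meet over different
points. Over these points we separate the tubes by means of the second factor.

\begin{notations}\label{coordinates}
Given $A>0$, we use on $\bC$ the real coordinates defined by $z=\sqrt{\pi A}\,(\xi+i\eta)$, so that
$$dd^c|z|^2=A\,d\xi\wedge d\eta .$$
Rectangles are always understood in these coordinates. We put
$$R_1:=(0,1)\times(0,1),\qquad R_2:=(0,1)\times(0,2).$$
Their areas are $A$ and $2A$.
\end{notations}

\begin{lemma}\label{folding}
Let $K\subset L$ be compact and let $N\geq1$. There are complete Hamiltonian flows
$\psi_1^t,\dots,\psi_N^t$ on $(L\times\bC,\st)$ such that:
\begin{enumerate}
\item $\psi_j^t$ preserves $\xi$, and $\psi_j^t(L\times R_1)\subset L\times R_2$ for $0\leq t\leq 1$;
\item the sets $\psi_j^1(K\times R_1)$ have pairwise disjoint images under the projection
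$L\times\bC\to L\times\bR$ that forgets $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{cotangent} we may replace $L$ by $T^*S^2$. Choose $p_0$ such that $|p|\leq p_0$ on $K$. Given two
smooth functions $f$ and $v$ on $S^2$, consider the flow
\begin{equation}\label{flow}
\psi^t(x,p,\xi,\eta):=\bigl(x,\ p+t(d_xf-A\xi\,d_xv),\ \xi,\ \eta+tv(x)\bigr).
\end{equation}
The contraction of its generator with $d(p\,dx)+\sigma+A\,d\xi\wedge d\eta$ is
$$df-A\xi\,dv-Av\,d\xi=d(f-A\xi v).$$
So the flow is Hamiltonian. It satisfies (1) as soon as $0\leq v\leq1$.

Put $q_j:=(j,j^2,j^3)\in\bR^3$ and $l_j(x):=\langle x,q_j\rangle$. For $i<j$, the critical points of
$l_j-l_i$ on $S^2$ are the two unit vectors parallel to
$$(1,\ i+j,\ i^2+ij+j^2).$$
Different pairs $i<j$ give different points. So we can choose open neighbourhoods $U_{ij}$ of these
pairs of points, with pairwise disjoint closures. Then we can find smooth functions $v_j:S^2\to[0,1]$ such that
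$$v_i=0\quad\text{and}\quad v_j=1\quad\text{on }U_{ij},\qquad\text{for all }i<j .$$
There is $\delta>0$ such that $|dl_j-dl_i|\geq\delta$ off $U_{ij}$, for all $i<j$. Choose $\Lambda$ with
\begin{equation}\label{Lambda}
\Lambda\delta>2p_0+2A\max_{j,x}|d_xv_j| ,
\end{equation}
and let $\psi_j^t$ be the flow (\ref{flow}) corresponding to $f=\Lambda l_j$ and $v=v_j$.

In order to prove (2), take $i<j$ and two points, of $\psi_i^1(K\times R_1)$ and of
$\psi_j^1(K\times R_1)$ respectively, with the same coordinate $x$. If $x\in U_{ij}$, then $\eta<1$ at the first
point and $\eta>1$ at the second one. If $x\notin U_{ij}$, then their coordinates $p$ are different, by (\ref{Lambda}).
\end{proof}

\begin{notations}\label{tubes}
Assume $r^2<A$ and put $R:=(-1,3N+2)\times(-1,3)$. For $1\leq j\leq N$, let $z_j$ be the point with
coordinates $(3j+\frac12,\frac12)$, and let $T_j\subset L\times\bC$ be the tube of radius $r$ around
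$C\times\{z_j\}$. In the coordinates $(\xi,\eta)$, the disc $\Delta_j:=\{|z-z_j|\leq r\}$ has radius less than one. So it
is contained in the cell $(3j-1,3j+2)\times(-1,3)$, and the tubes are pairwise disjoint.
\end{notations}

\begin{proposition}\label{stacking}
There is a compactly supported Hamiltonian diffeomorphism $\Psi$ of $(L\times R,\st)$ such that
$$\Psi(T_1\cup\dots\cup T_N)\subset L\times R_2 .$$
\end{proposition}

\begin{proof}
We have $T_j\subset K\times\Delta_j$, with $K:=\{|s|\leq r\}$. We move the tubes in three steps, applying
\S\ref{cutoff} to each of them.

The square $R_1+(3j,0)$ contains a smooth closed disc of area $r^2$. By Moser's argument, two smooth closed
discs of the same area in an open rectangle differ by a compactly supported Hamiltonian isotopy. Working in
each cell, we can therefore move $T_j$ into $K\times(R_1+(3j,0))$.

Next we apply to the $j$-th tube the flow $\psi_j^t$ of Lemma \ref{folding}, conjugated by the translation
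by $(3j,0)$. During this step the $j$-th tube stays over $R_2+(3j,0)$, and these rectangles are pairwise disjoint.

Finally we translate the $j$-th tube by $(-3jt,0)$, $0\leq t\leq1$. This changes only the coordinate $\xi$. So the
sets swept by different tubes are disjoint, by Lemma \ref{folding} (2). At the end all the tubes lie over $R_2$.
\end{proof}

\medskip

\section{The rational threefolds}

We now apply Proposition \ref{stacking} to the threefold (\ref{example}). With a view to \S 6, we treat at the
same time a twisted version of it. Throughout this section we take
\begin{equation}\label{constants}
N=3,\qquad\epsilon=8,\qquad r^2=\tfrac{17}{2},\qquad A=9 .
\end{equation}
We fix $\Psi$ as in Proposition \ref{stacking}, a number $\rho>r$ such that the isotopy defining $\Psi$ has compact support in
$L_\rho\times R$, and an integer $h>\rho^2+1$. The form $\omega_Y$ is the one of (\ref{omegaY}).

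\begin{notations}\label{bundle}
Let $k\in\{0,2\}$, and let $P_k$ be the complement of the zero section in $\oc_{\bP^1}(k)$. The circle action of
\S\ref{surface} extends to $\bC^*$, and we put
$$X_k^0:=(P_k\times Y)/\bC^*\longrightarrow\bP^1 ,$$
for the diagonal action. This is a Zariski locally trivial $Y$-bundle. We denote by $F$ a fibre, and by
$D^0\subset X^0_k$ the ruled surface swept by $C$. Regard $R$ as a subset of $\bP^1$, and let $C_j$ be the fibre of $D^0$ over $z_j$. We set
$$X_k:=Bl_{C_1\cup C_2\cup C_3}X_k^0 .$$
We denote by $E=E_1+E_2+E_3$ the exceptional divisor, and by $D=D^0-E$ the strict transform of $D^0$. The threefold $X_k$
is smooth, projective and rational, and $X_0$ is the one in (\ref{example}).
\end{notations}

Choose a Hermitian metric on $\oc_{\bP^1}(k)$ whose Chern form $\kappa$ is semipositive and vanishes on
$R$. Let $\vartheta$ be the connection form on the unit circle bundle, so that $d\vartheta=-\kappa$. Then
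$\omega_Y-d(\mu_Y\vartheta)$ descends to a closed $(1,1)$-form $\Omega$ on $X_k^0$, the minimal coupling form
\cite{GLS}. It is equal to $\omega_Y$ on vertical vectors and to $\mu_Y\kappa$ on horizontal vectors, and the two
distributions are $\Omega$-orthogonal. Since $\mu_Y\geq0$, \textit{the form $\Omega+\beta$ is K\"ahler for every
positive area form $\beta$ on $\bP^1$.} Over $R$ the connection is flat, so there we can identify $(X_k^0,\Omega)$
holomorphically with $(Y\times R,\omega_Y)$.

\begin{proposition}\label{path}
There is a smooth family $\omega_b$, $b>18$, of symplectic forms on $X_k$ such that
\begin{equation}\label{class}
[\omega_b]=[\Omega]+bF-8E ,
\end{equation}
and such that $\omega_b$ is K\"ahler for $b\gg0$.
\end{proposition}

\begin{proof}
For each $b>2A=18$ there is a positive area form $\beta_b$ on $\bP^1$, of total area $b$, which is equal to $dd^c|z|^2$
on $R_2$. If $b$ is large, we can require the equality to hold on the whole of $R$. These conditions are convex, so a
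partition of unity in $b$ allows us to assume that $\beta_b$ depends smoothly on $b$.

Extend $\Psi$ to $X_k^0$ by the identity, and consider the symplectic form $\Psi^*(\Omega+\beta_b)$. On $L_\rho\times R_2$
we have $\Omega+\beta_b=\st$. Since $\Psi$ preserves $\st$ and carries the tubes into this open set, we get
$$\Psi^*(\Omega+\beta_b)=\st\qquad\text{near }T_1\cup T_2\cup T_3 .$$
Let $\tau_j$ be the form of Lemma \ref{blowup}, translated to the tube $T_j$. Then
$$\omega_b:=\Psi^*(\Omega+\beta_b)+\tau_1+\tau_2+\tau_3$$
is a symplectic form on $X_k$. Its class is (\ref{class}), because $\Psi$ is isotopic to the identity. If $b$ is large, then
$\Psi^*(\Omega+\beta_b)=\Omega+\beta_b$, so $\omega_b$ is K\"ahler.
\end{proof}

\begin{proposition}\label{index}
There are $b>19$ and $u\neq0$ in $H^2(X_k)$ such that $u\cup[\omega_b]=0$.
\end{proposition}

\begin{proof}
Put $\alpha:=[\omega_b]$. The surface $D$ is isomorphic to $D^0$. Let $f$ be its fibre, and let $S_0$ and $S_1$ be the
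disjoint sections corresponding to $y_0$ and $y_1$. Any class $x$ on $D$ is equal to $(x\cdot f)S_1+(x\cdot S_0)f$, hence
\begin{equation}\label{ruled}
x\cdot x'=(x\cdot f)(x'\cdot S_1)+(x\cdot S_0)(x'\cdot f).
\end{equation}
We have $E|_D=3f$ and $\int_{S_i}\Omega=k\mu_Y(y_i)$. The line bundle associated with $P_k$ and the weight $w$ has degree
$-kw$. Taking (\ref{weights}) into account, we find
$$
\begin{array}{lll}
\alpha\cdot f=1,\qquad & \alpha\cdot S_0=b-24,\qquad & \alpha\cdot S_1=b-24+k,\\[2pt]
D\cdot f=-2, & D\cdot S_0=-k-3, & D\cdot S_1=-3k-3 .
\end{array}
$$
By (\ref{ruled}), it follows that
\begin{equation}\label{numbers}
\alpha^2\cdot D=2(b-24)+k,\qquad \alpha\cdot D^2=2(24-b)-3k-3 .
\end{equation}

Now take $b=19$. Then $\alpha^2\cdot D=k-10<0$ and $\alpha\cdot D^2=7-3k>0$. Since $\alpha^2\cdot F=[\omega_Y]^2>0$, there is $c>0$ such
that the class $v:=D+cF$ satisfies $v\cdot\alpha^2=0$. As $F^2=0$ and $\alpha\cdot D\cdot F=1$, we have
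$$v^2\cdot\alpha=\alpha\cdot D^2+2c>0 .$$
Moreover $\alpha^3>0$, because $\omega_{19}$ is deformation equivalent to a K\"ahler form. So $Q_\alpha$ is positive definite
on the plane spanned by $\alpha$ and $v$, and Lemma \ref{crossing} applies.
\end{proof}

For the product we can be completely explicit.

\begin{theorem}\label{rational}
The blow-up of $\bF_2\times\bP^1$ along the three curves $C\times\{z_j\}$ carries an integral symplectic form $\omega$, deformation
equivalent to a K\"ahler form, such that
$$\cup\,[\omega]:H^2\longrightarrow H^4$$
is not injective. Hence, for every $n\geq3$, there is a rational projective $n$-fold with an integral symplectic form that is deformation
equivalent to a K\"ahler form and does not have the Hard Lefschetz property.
\end{theorem}

\begin{proof}
The classes $H,C,F,E_1,E_2,E_3$ form a basis of $H^2(X_0)$, the first two being pulled back from $Y$. The normal bundle of $C_j$
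is $\oc(-2)\oplus\oc$, so the only non-zero triple products are
$$H^2\cdot F=2,\qquad C^2\cdot F=-2,\qquad C\cdot E_j^2=2,\qquad E_j^3=2 .$$
Consider the classes
$$\alpha:=[\omega_b]=hH-\frac12C+bF-8E,\qquad u:=-\frac1{2h}H+C+\frac b{2h^2}F-\frac{16}{17}E .$$
We have
$$u\cdot\alpha\cdot H=-\frac bh+\frac bh=0,\qquad u\cdot\alpha\cdot F=-1+1=0,\qquad
u\cdot\alpha\cdot E_j=-16+\frac{16}{17}+\frac{256}{17}=0,$$
and
$$u\cdot\alpha\cdot C=-2b+\frac b{2h^2}+\frac{768}{17}.$$
Therefore $u\cup\alpha=0$ for
$$b=\frac{384}{17}\cdot\frac{4h^2}{4h^2-1}.$$
This number is rational and greater than $18$. By Proposition \ref{path}, a positive multiple $\omega$ of $\omega_b$ has the required
properties.

As for the last statement, consider $X_0\times\bP^{n-3}$ with the form $\omega+\omega_{FS}$. Since $u\cup[\omega]=0$, we have
$u\cup[\omega+\omega_{FS}]^{n-2}=u\cup[\omega_{FS}]^{n-2}=0$.
\end{proof}

\begin{remark}
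\begin{enumerate}
\item By Mathieu's theorem \cite{Mathieu}, every class of $X_0$ has an $\omega_b$-harmonic representative for $b\gg0$, but not for the value of $b$
found above. So the harmonic Betti numbers vary along the family $\omega_b$.
\item The bound $n\geq3$ is optimal, since every closed symplectic four-manifold with $b_1=0$ has the Hard Lefschetz property.
\end{enumerate}
\end{remark}

\medskip

\section{Arbitrary birational classes}

In \S 4 we decreased the area of the base of a fibration. Here no fibration is available, so we keep the ambient form fixed and we let the size
of the blow-ups grow. What makes this possible is that the rectangle $R_2$ of Lemma \ref{folding} does not depend on $N$.

\begin{theorem}\label{birational}
Let $V$ be a connected complex projective manifold of dimension $n\geq3$. There is a composite $X\to V$ of blow-ups with smooth centres, and there is a
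symplectic form on $X$ that is deformation equivalent to a K\"ahler form and does not have the Hard Lefschetz property.
\end{theorem}

\begin{notations}
Put $d:=n-2$. Choose two smooth very ample divisors $V_1,V_2\subset V$ meeting transversally along $S$. Blow up $S$, and then blow up the
intersection of the exceptional divisor with the strict transform of $V_2$. We call $X^0$ the resulting manifold and $D^0$ the strict transform of
the first exceptional divisor. It is a $\bP^1$-bundle over $S$.

Let $\overline V\subset\bP^M$ be the blow-up of the ideal $\oc(-2V_1)+\oc(-V_2)$. If $f_1,f_2$ are local equations of $V_1,V_2$, the singular chart of
$\overline V$ is given by $f_1^2=tf_2$. The natural map $X^0\to\overline V$ contracts $D^0$ onto a copy of $S$ and is an isomorphism
elsewhere. Near each fibre of $D^0$, it is analytically isomorphic to the projection
\begin{equation}\label{cone}
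L\times\bC^d\longrightarrow\{s_0^2+s_1^2+s_2^2=0\}\times\bC^d
\end{equation}
near $C\times\{0\}$. We denote by $G$ the pull-back to $X^0$ of the hyperplane class.
\end{notations}

\begin{lemma}\label{chart}
There is $c_1>0$ with the following property. For every $\lambda\gg0$, the class $\lambda G-\frac12D^0$ contains a K\"ahler form $\omega^0$ such that
$(\{\varrho<c_1\lambda\},\st)$ is holomorphically isometric to an open subset of $(X^0,\omega^0)$, in which $D^0$ is given by $s=0$.
\end{lemma}

\begin{proof}
Fix a chart (\ref{cone}) centred at a singular point $x\in\overline V$, and affine coordinates $w$ on $\bP^M$ centred at $x$. The pull-back of the
Fubini--Study form has the local potential $\phi:=\log(1+|w|^2)$. As the coordinates $w$ generate the maximal ideal of $x$, we have $\phi\geq2c\varrho$
near $x$, for some $c>0$. For a small $\delta>0$, replace $\phi$ by a regularized maximum \cite[I.5.18]{Demailly} of $\phi$ and $c\varrho+\delta$. The new
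potential is equal to $c\varrho+\delta$ near $x$ and to $\phi$ outside a small neighbourhood of $x$. Its Levi form is, at each point, at least a convex combination of the
Levi forms of the two functions. So we obtain a semipositive form $\gamma$ in the class $G$, equal to $c\,dd^c\varrho$ near $C\times\{0\}$, whose null vectors are tangent to the
fibres of $D^0$.

In each chart (\ref{cone}), the function $|s|$ defines a Hermitian metric on $\oc(-D^0)$ with Chern form $2\sigma$. Choose any metric on the complement of $D^0$. Glue the
logarithms of these metrics by means of a partition of unity pulled back from $\bP^M$, using only the fixed chart near $x$. The partition is constant on the fibres of $D^0$. Therefore one half
of the resulting Chern form is a form $\Theta$ in the class $-\frac12D^0$, which is positive on these fibres and is equal to $\sigma$ near $C\times\{0\}$.

By compactness, $\omega^0:=\lambda\gamma+\Theta$ is K\"ahler for $\lambda\gg0$. It is equal to $\sigma+c\lambda\,dd^c\varrho$ on a neighbourhood of $C\times\{0\}$ that does not depend on
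$\lambda$. It only remains to multiply the coordinates $(s,z)$ by $\sqrt{c\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
We take
$$\epsilon=d,\qquad r^2=d+1,\qquad A=4r^2 .$$
Write the points of $\bC^d$ as $(\xi,\eta,z')$, using Notations \ref{coordinates} for the first complex coordinate. Consider the box
$\Pi:=R_2\times\{|z'|<2r\}$. The integer $N$ will be chosen later.

\textit{Step 1: the tubes in one box.} Choose distinct numbers $\xi_1,\dots,\xi_N\in[\frac25,\frac35]$. Let $C_j:=C\times\{(\xi_j,\frac12,0)\}$, and let $T_j$ be the tube of
radius $r$ around $C_j$. These tubes overlap. Since $r/\sqrt{\pi A}<\frac3{10}$, they are all contained in $K\times R_1\times\{|z'|\leq r\}$, where $K=\{|s|\leq r\}$.
Extend the flows of Lemma \ref{folding} by the identity on $z'$. Then the sets $\psi_j^1(T_j)$ are pairwise disjoint and contained in $L\times\Pi$.

As the flows preserve $\xi$, the sets $\bigcup_t\psi_j^t(C_j)$ are pairwise disjoint too. By \S\ref{cutoff}, there is a symplectomorphism $\Phi$, with compact support in $L\times\Pi$, that
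coincides with $\psi_j^1$ near $C_j$. Put $\varphi_j:=\Phi^{-1}\circ\psi_j^1$. Then \textit{$\varphi_j$ is the identity near $C_j$, and the sets $\varphi_j(T_j)$ are pairwise disjoint.} They are
contained in $L_\rho\times\Pi$, for some $\rho$ depending only on $N$ and $d$.

\textit{Step 2: the deformation.} There is $c_2>0$, independent of $N$, such that for $\lambda\gg0$ the ball $\{|z|^2<c_1\lambda/2\}$ contains
$$m:=\lfloor c_2\lambda^d\rfloor$$
disjoint translates of $\Pi$. If moreover $c_1\lambda>2\rho^2$, Lemma \ref{chart} provides $m$ disjoint copies of $L_\rho\times\Pi$ in $(X^0,\omega^0)$. We perform Step 1 in each of them. From now on the index $j$ runs over all the
resulting $mN$ curves, which are fibres of $D^0$. Let $X$ be the blow-up of $X^0$ along these curves, $E$ the exceptional divisor and $D=D^0-E$ the strict transform of $D^0$.

Let $\tau_j$ be the form of Lemma \ref{blowup} for the tube $T_j$ and the size $\epsilon$. Let $\tau_j'$ be a second such form, for a tube and a size so small that $\varphi_j$ is the identity near that tube.
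The map $\varphi_j$ lifts to the blow-up along $C_j$, so we can define on $X$ the closed forms
$$\omega_t:=\omega^0+\sum_j(\varphi_j)_*\bigl((1-t)\tau_j'+t\tau_j\bigr),\qquad0\leq t\leq1 .$$
Over $\varphi_j(T_j)$, the form $\omega_t$ is the push-forward of the K\"ahler form $\st+(1-t)\tau'_j+t\tau_j$. Elsewhere it is equal to $\omega^0$. Hence $\omega_t$ is symplectic, and $\omega_0$ is
K\"ahler. By the last assertion of Lemma \ref{blowup}, the classes $[\omega_t]$ are of type $(1,1)$, and
$$\alpha:=[\omega_1]=\lambda G-\tfrac12D^0-\epsilon E .$$

\textit{Step 3: the intersection numbers.} The class $G|_{D^0}$ is pulled back from $S$, which has dimension $d$. So, before blowing up, we have
$$[\omega^0]^{d}\cdot(D^0)^2=O(\lambda^d),\quad[\omega^0]^{d+1}\cdot D^0=O(\lambda^d),\quad[\omega^0]^n=\lambda^nG^n+O(\lambda^d),$$
where the constants do not depend on $N$. When we pass to $\alpha$ and $D$, each curve changes these three numbers by constants depending only on $d$.

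We compute the first of these constants. The divisor $D$ is the pull-back of the $\bP^1$-bundle $D^0$ to the blow-up of $S$ at $mN$ points. Let $e\cong C\times\bP^{d-1}$ be the part of $D$ over one of these points, and let $o$ be the class
of a point of $C$. On $e$, the classes $[\omega^0]$ and $D^0$ restrict to $o$ and $-2o$. Furthermore, we have $o\cdot(-e)^d=-1$ and $e^{d+1}=0$. So the terms of
$([\omega^0]-\epsilon e)^d\cdot(D^0-e)$ that involve $e$ add up to
$$2\epsilon^d-d\epsilon^{d-1}=d^d .$$
It follows that
$$\alpha^d\cdot D^2=mNd^d+O(\lambda^d),$$
again with a constant that does not depend on $N$. We can thus fix $N$ in such a way that $\alpha^d\cdot D^2\geq\lambda^d$ for all $\lambda\gg0$. For this $N$ we have $\alpha^{d+1}\cdot D=O(\lambda^d)$ and
$\alpha^n=\lambda^{d+2}G^n+O(\lambda^d)$, with $G^n>0$. Therefore, if $\lambda$ is large enough,
$$(\alpha^n)\,(\alpha^d\cdot D^2)>(\alpha^{d+1}\cdot D)^2 .$$
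This means that $\alpha$ and $D$ span a plane on which $Q_\alpha$ is positive definite. By Lemma \ref{crossing}, one of the forms $\omega_t$ does not have the Hard Lefschetz property.
\end{proof}

\medskip

\section{Hamiltonian circle actions}

We come back to the threefolds of \S 4 and to the constants (\ref{constants}). Our goal is to realize the forms $\omega_b$ on $X_2$ as reduced forms, in such a way that only isolated fixed points lie
below them. We first do this in the K\"ahler range, by means of a projective fourfold. Then we continue the action by \S\ref{families}.

\begin{notations}\label{fourfold}
Let $\bC^*$ act on $\bP^2=\bC^2\cup\bP^1$ by scalar multiplication on $\bC^2$. Let $B$ be the blow-up of the points $z_1,z_2,z_3$ of the line at infinity. We denote by $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$ the exceptional divisor
and by $\ell$ the strict transform of the line, so that $\ell^2=-2$.

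The fixed locus of $B$ consists of the origin, of the curve $\ell$, and of one further point $p_j$ on each $\Gamma_j$. The weights at $p_j$ are $1$ along $\Gamma_j$ and $-1$ in the normal direction. The points of $B\setminus\ell$ whose
orbit tends to $\ell$ form the complement of the zero section in the normal bundle of $\ell$, on which $\bC^*$ acts with weight $-1$. So this open set is equivariantly isomorphic to $P_2$. It meets $\Gamma_j$ in the fibre over $z_j$.

We let $\bC^*$ act diagonally on $B\times Y$ and we put
$$\widehat M:=Bl_{\Gamma\times C}(B\times Y),$$
with exceptional divisor $\widehat E$. The action is free on the inverse image $U\subset\widehat M$ of $P_2\times Y$, and
\begin{equation}\label{quotient}
U/\bC^*=X_2 .
\end{equation}
\end{notations}

\begin{lemma}\label{lower}
There are an invariant K\"ahler form on $\widehat M$, with moment map $\mu$, and a non-empty open interval $I$ such that, for every $t\in I$:
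\begin{enumerate}
\item the fixed points in $\{\mu\leq t\}$ are isolated;
\item the circle acts freely on $\mu^{-1}(t)$, and the reduced space is $X_2$ with a K\"ahler form $\omega'_t$;
\item $[\omega'_t]=[\omega_{b(t)}]$, where $b(t)$ is an affine function of slope $-2$, and $\omega_{b(t)}$ is K\"ahler.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many fixed points in $(B\setminus\ell)\times Y$. Those lying on the centre of the blow-up are the points $(p_j,y_0)$ and $(p_j,y_1)$. By (\ref{weights}), their normal weights are $(-1,1)$ and $(-1,3)$. As the two
weights are different, each of the corresponding exceptional lines contains exactly two fixed points. Hence $\widehat M$ has finitely many fixed points over $B\setminus\ell$.

Fix an invariant K\"ahler form on $B$ in an ample class $\alpha_B$, with moment map $\mu_B$. For $m\gg0$, both the classes
$$m\alpha_B+[\omega_Y]-8C\qquad\text{and}\qquad m\alpha_B+[\omega_Y]-8\Gamma$$
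are ample on $B\times Y$. For the first one we use $h>\frac{17}{2}$. The fourfold $\widehat M$ is embedded in the bundle of rank one quotients of $\oc(-C)\oplus\oc(-\Gamma)$, and the class of $\oc(1)$ restricts to
$-\widehat E$. It follows that
\begin{equation}\label{ample}
m\alpha_B+[\omega_Y]-8\widehat E
\end{equation}
is ample. Choose an invariant K\"ahler form in this class. We normalize its moment map $\mu$ so that the equivariant class is the sum of the equivariant extensions given by $m\mu_B$, by $\mu_Y$ and by the invariant divisor $-8\widehat E$. At the
fixed points, $\mu-m\mu_B$ is then independent of $m$.

Let $I_0$ be an open interval whose closure lies strictly between $\max_j\mu_B(p_j)$ and $\mu_B(\ell)$, and put $I:=mI_0$. For $m\gg0$, the fixed points over $\ell$ lie above $I$ and all the others lie below $I$. This proves (1).

A $\bC^*$-orbit meets the level $t\in I$ exactly when its two limit points lie on opposite sides of it, that is to say when it is contained in $U$. Now (2) follows from (\ref{quotient}) and from the identification of symplectic and K\"ahler
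quotients \cite[\S 7]{Kirwan}.

The reduced class is obtained by descending the equivariant class, shifted by $t$, from $U$ to $X_2$. The second and third summands of (\ref{ample}) descend to $[\Omega]$ and $-8E$. The first one, together with the shift, descends to $b(t)F$,
where $b(t)$ is the area of the reduced space of $(B,m\alpha_B)$ at level $t$. By the Duistermaat--Heckman theorem,
$$b(t)=m\,\alpha_B\cdot\ell+2\bigl(m\mu_B(\ell)-t\bigr)\geq m\,\alpha_B\cdot\ell .$$
So (3) follows from Proposition \ref{path}, if $m$ is large.
\end{proof}

\begin{theorem}\label{circle}
There is a closed connected symplectic manifold of dimension eight, with a Hamiltonian circle action, such that:
\begin{enumerate}
\item all the fixed points are isolated, except for those where the moment map attains its maximum;
\item there is a regular level on which the action is free, whose reduced space is deformation equivalent to a rational projective threefold and does not have the Hard Lefschetz property.
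\end{enumerate}
\end{theorem}

\begin{proof}
Using the action of $\bR_{>0}\subset\bC^*$, identify $\mu^{-1}(I)$ with $Z\times I$, where $Z:=U/\bR_{>0}$ is a circle bundle over $X_2$. On this set the K\"ahler form of Lemma \ref{lower} is of the type (\ref{suspension}), with
$\nu_t=\omega'_t$. Extend $b(t)$ to an affine function on $\bR$ and define $T$ by $b(T)=19$. By increasing $m$, we may assume that $T$ lies above $I$.

Choose $t_0<t_1$ in $I$, and a smooth function $\chi:\bR\to[0,1]$ that is equal to $0$ for $t\leq t_0$ and to $1$ for $t\geq t_1$. Put
$$\nu_t:=(1-\chi(t))\,\omega'_t+\chi(t)\,\omega_{b(t)},\qquad\inf I<t<T+\tfrac12 .$$
For $t\in I$ this is a convex combination of K\"ahler forms on $X_2$. For $t\geq t_1$ it is equal to $\omega_{b(t)}$, with $b(t)>18$. So $\nu_t$ is always symplectic. Its class is $[\omega_{b(t)}]$, hence $[\dot\nu_t]$ is constant, and it is
equal to the curvature class of $Z$.

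By \S\ref{families}, the path $\nu_t$ defines a Hamiltonian manifold with a free circle action, which agrees with $\widehat M$ near the lower end of $I$. We glue it there to the lower part of $\widehat M$, and we perform the symplectic cut at level $T$.
The result is closed and connected. It satisfies (1) by Lemma \ref{lower}. Its reduced spaces include $(X_2,\omega_b)$ for $19<b\leq b(t_1)$. The form $\omega_{b(t_1)}$ is K\"ahler, so the proof of Proposition \ref{index} shows that one of these spaces
does not have the Hard Lefschetz property.
\end{proof}

The first example of a Duistermaat--Heckman function that is not log-concave is due to Karshon \cite{Karshon}. On the other hand, Lin proved that log-concavity holds when the regular reduced spaces are four-dimensional with $b^+=1$ \cite{Lin}, in particular when they are
rational surfaces. The next dimension behaves differently.

\begin{corollary}\label{DH}
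There is a closed Hamiltonian $S^1$-manifold of dimension eight whose Duistermaat--Heckman function is not log-concave, although all its fixed components and reduced spaces are deformation equivalent to the rational threefold (\ref{example}).
\end{corollary}

\begin{proof}
Put $\alpha:=[\omega_{19}]\in H^2(X_0)$. In the proof of Proposition \ref{index} we found a rational class $v$ with $v\cdot\alpha^2=0$ and $v^2\cdot\alpha>0$. Replace $v$ by an integral multiple, and represent it by the curvature $d\vartheta$ of a
circle bundle. The forms $\nu_t:=\omega_{19}+t\,d\vartheta$ are symplectic for small $|t|$. Apply \S\ref{families} and cut at two small levels $\pm\delta$. The Duistermaat--Heckman function is proportional to $(\alpha+tv)^3$, and
$$\frac{d^2}{dt^2}\log\,(\alpha+tv)^3\,\Big|_{t=0}=\frac{6\,v^2\cdot\alpha}{\alpha^3}>0 .$$
\end{proof}

\end{document}
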